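\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ent}{Ent}
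\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Asymptotics of Uniformly Random Betti Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Our aim is to describe a typical Betti table, where ``typical'' refers to volume in the cone of all Betti tables. Ein, Erman and Lazarsfeld \cite{EEL} showed that a table with independent Boij--S\"oderberg coefficients has binomially shaped rows away from its two ends. We prove such a theorem for Lebesgue measure on the cone itself, and hence for most Betti tables of actual modules. We determine the limit shape, the exact range of columns in which it holds, the limit law of the remaining entries, and the order of the fluctuations.

We begin by recalling the setting. Fix $n\ge 2$, and consider graded modules of finite length over a polynomial ring in $r-n$ variables that are concentrated in degrees $1,\dots,n$. The Betti table of such a module has entries
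\[ k_{p,q}=\dim \operatorname{Tor}_p(M,k)_{p+q}\qquad (0\le p\le r-n,\ \ 1\le q\le n). \]
By the theorem of Eisenbud and Schreyer \cite{ES}, these tables span the same cone as the pure diagrams $\pi_I$. Here $I$ runs over the $(n-1)$-element subsets of $[r]=\{1,\dots,r\}$, and $\pi_I$ has degree sequence $[r]\setminus I$ and multiplicity one. Thus the tables of multiplicity one form a polytope
\[ \cP_r=\operatorname{conv}\{\pi_I\},\qquad \dim\cP_r=(n-1)(r-n+1). \]

The random table of \cite{EEL} is $\rB^{\rm ind}_r=\sum_I \rX_I\pi_I$, with the $\rX_I$ independent and uniform on $[0,1]$. The main result there, Theorem C, is that
\begin{equation}\label{EEL}
k_{p,q}(\rB_r^{\rm ind})\ \sim\ \frac1{2^n}\binom{r-n}{p}\frac{p^{q-1}(r-n-p)^{n-q}}{(q-1)!\,(n-q)!}
\end{equation}
in probability, if $p/r$ stays away from $0$ and $1$. When $n\ge3$ the $\pi_I$ are linearly dependent: there are about $r^{n-1}/(n-1)!$ of them in a space of dimension about $(n-1)r$. So this model samples presentations of tables, and most tables have many presentations. Uniqueness is restored by the simplicial structure of the cone, which is deliberately set aside in \cite[Remark 1.3]{EEL}.

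We study instead a table $\rB_r$ chosen \emph{uniformly at random in $\cP_r$}.

\begin{theoremalpha}\label{A}
For each $n\ge 2$ there are continuous functions $f_1,\dots,f_n$ on $[0,1]$, positive on $(0,1)$, with the following properties as $r\to\infty$.

\textnormal{(i)} Let $0\le p_r\le r-n$. Assume that $p_r\to\infty$ if $q>1$, and that $r-n-p_r\to\infty$ if $q<n$. Then
\[ \frac{k_{p_r,q}(\rB_r)}{\binom{r-n}{p_r}\, f_q\big(\frac{p_r}{r-n}\big)}\ \longrightarrow\ 1\quad\text{in probability.} \]

\textnormal{(ii)} One has $f_1(0)>0$. If $q>1$, put $\gamma=(1+3^{\,q-n})/2$. Then $f_q(t)\sim C_q\,t^{\gamma}$ as $t\to0$, with $C_q>0$, and for fixed $p$
\[ \frac{k_{p,q}(\rB_r)}{\binom{r-n}{p}\,f_q(1/r)}\ \longrightarrow\ \frac{1+\gamma}{p+1}\sum_{k=1}^{p+1}\Gamma_k^{\gamma}\quad\text{in distribution,} \]
where $\Gamma_1<\Gamma_2<\cdots$ are the points of a Poisson process of rate one.
\end{theoremalpha}

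The distribution of $\rB_r$ is invariant under $(p,q)\mapsto(r-n-p,\,n+1-q)$, so the theorem accounts for every entry of the table. Since the limit in (ii) is random, the range in (i) cannot be enlarged.

The $f_q$ are governed by a system of $m=n-1$ repelling particles:
\begin{equation}\label{ODE}
\ddot x_\alpha=2\sum_{\beta\ne\alpha}\frac{\dot x_\alpha\dot x_\beta}{x_\beta-x_\alpha},\qquad x_\alpha(0)=0,\quad x_\alpha(m)=1\qquad(1\le\alpha\le m).
\end{equation}
By a \emph{solution} we mean a continuous curve $x:[0,m]\to\RR^m$ with these boundary values which on $(0,m)$ is smooth, satisfies the equation, and has $x_1<\dots<x_m$ and all $\dot x_\alpha>0$. Write $u_+=\max(u,0)$.

\begin{theoremalpha}\label{B}
The problem \eqref{ODE} has exactly one solution, and
\begin{equation}\label{fq}
f_q(t)=\frac1m\int_0^m\ \prod_{\alpha<q}\Big(1-\frac{x_\alpha(s)}{t}\Big)_{+}\ \prod_{\alpha\ge q}\Big(1-\frac{1-x_\alpha(s)}{1-t}\Big)_{+}ds.
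\end{equation}
\end{theoremalpha}

After division by the multiplicity, \eqref{EEL} gives the profile $2^{-m}\binom{m}{q-1}t^{q-1}(1-t)^{n-q}$. This agrees with $f_q$ when $n=2$. For $n\ge 3$ the exponents in Theorem \ref{A}(ii) show that the two differ, so the independent model does not produce typical tables. For example, when $n=3$ the part of degree one accounts for a fraction $\frac13-\frac1{2\pi^2}$ of the length in a typical table, and for a fraction $\frac14$ in the independent model (Example \ref{three}).

In the range considered in \cite{EEL} the entries are sharply concentrated.

\begin{theoremalpha}\label{C}
Given $n$ and $c>0$ there is $c'>0$ with the following property. If $r\gg0$ and $c\le p/r\le1-c$, then $Z=k_{p,q}(\rB_r)/\EE\,k_{p,q}(\rB_r)$ satisfies
\[ \PP\big(|Z-1|>\eps\big)\le 2e^{-c'\eps^2r}\ \text{ for all }\eps>0,\qquad \Var Z\ge c'/r. \]
\end{theoremalpha}

It follows that the rows are normally distributed. One also obtains a statement about modules that involves no choice of measure.

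\begin{corollaryalpha}\label{D}
\textnormal{(i)} If $(2p_r-r)/\sqrt r\to a$, then under any coupling of the $\rB_r$,
\[ \frac{\sqrt{\pi r/2}}{2^{r-n}f_q(1/2)}\cdot k_{p_r,q}(\rB_r)\ \longrightarrow\ e^{-a^2/2}\quad\text{almost surely.} \]

\textnormal{(ii)} Let $p_r$ be as in Theorem \ref{A}\textnormal{(i)}, and let $\eps>0$. Among the Betti tables $B$ of nonzero modules as above of length $e(B)\le\ell$, consider the proportion for which
\[ \bigg|\frac{k_{p_r,q}(B)}{e(B)\binom{r-n}{p_r}f_q\big(\frac{p_r}{r-n}\big)}-1\bigg|\ge\eps . \]
This proportion tends to zero as first $\ell\to\infty$ and then $r\to\infty$.
\end{corollaryalpha}

Finally, a much simpler argument finds the exact range of concentration in the independent model, even when the number of rows varies.

\begin{propositionalpha}\label{E}
Along any sequence of parameters $(n,r,p,q)$, the ratio $k_{p,q}(\rB_r^{\rm ind})/\EE\,k_{p,q}(\rB_r^{\rm ind})$ tends to $1$ in probability if and only if
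\[ p\,(q-1)+(r-n-p)(n-q)\to\infty. \]
For fixed $n$, formula \eqref{EEL} holds in the whole range of Theorem \ref{A}\textnormal{(i)}.
\end{propositionalpha}

The motivation in \cite{EEL} was a conjecture about very positive embeddings of projective varieties, which we do not address here. Later work on that theme includes the random flag complexes of Erman and Yang \cite{EY}, Bruce's study of Hirzebruch surfaces \cite{Br}, and Erman's bounds on total Betti numbers \cite{Er}. We know of no earlier study of the uniform measure on $\cP_r$.

The maximal simplices of $\cP_r$ correspond to standard Young tableaux of rectangular shape. For uniformly random tableaux, limit shapes were found by Pittel and Romik \cite{PR}, also by way of a variational problem. Here the tableaux are weighted by volume, and the weights change the answer. Our main tool is a residue inequality (Lemma \ref{residue}). It may be viewed as a quantitative relative of the positivity behind the facet equations in \cite{ES}, and it implies an extremal property of the Boij--S\"oderberg decomposition. For an extremal property of the chain decomposition of cohomology tables, see \cite{AC}. The use of the Pr\'ekopa--Leindler inequality to prove concentration goes back to Maurey \cite{Ma}. The equation in \eqref{ODE} is Calogero's ``goldfish'' with the sign of the force reversed; compare \cite{CFS}.

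In \S\ref{S1} we express $\rB_r$ in terms of a random chain of pure diagrams, and in \S\ref{S2} we prove that this chain is concentrated. Its limit is identified in \S\ref{S3}. Theorems \ref{A} and \ref{C} are proved in \S\ref{S4}. Modules, the independent model and some questions are the subject of \S\ref{S5}.

\numberwithin{equation}{section}

\section{Random Betti Tables}\label{S1}

In this section we compute the volumes of the Boij--S\"oderberg simplices. Constants may depend on $n$, and we put
\[ m=n-1,\qquad N=r-m,\qquad D=mN. \]
For $x\in\RR^m$ write $P_x(t)=\prod_\alpha(t-x_\alpha)$. For $I=(i_1<\dots<i_m)$ set $i_0=0$ and $i_n=r+1$.

It is convenient to rescale the entries of a table by
\[ k_{p,q}=\frac{(r-n)!}{(j-1)!\,(r-j)!}\cdot b_{q,j}\qquad(j=p+q), \]
with $b_{q,j}=0$ outside the table. The formula for pure diagrams \cite[Lemma 1.2]{EEL} then reads
\begin{equation}\label{pure}
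b_{q,j}(\pi_I)=\begin{cases}|P_I(j)|&\text{if } i_{q-1}<j<i_q,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In particular, for $j\in[r]$ and $\alpha\in[m]$,
\begin{equation}\label{partial}
\sum_{q\le\alpha}(-1)^{n-q}\,b_{q,j}(\pi_I)=P_I(j)\cdot\mathbf 1_{j<i_\alpha}.
\end{equation}

Order the sets $I$ termwise; this reverses the usual order on degree sequences. The rank of $I$ is $|I|=\sum(i_\alpha-\alpha)$. We think of a maximal chain $\II=(I_0<\dots<I_D)$ as a motion of $m$ particles. Particle $\alpha$ travels from $\alpha$ to $\alpha+N$, one particle advances by one unit at each step, and no two particles collide.

We use the following results of \cite{BS} and \cite[Theorems 0.1 and 0.2]{ES}. Each $\pi_I$ has a positive multiple that is the Betti table of a module, and all Betti tables lie in the cone $\cC$ over $\cP_r$. The maximal chains span $D$-dimensional simplices that triangulate $\cP_r$. Thus every $B\in\cC$ can be written as $\sum_{k}\lambda_k\pi_{I_k}$ along a maximal chain, with unique coefficients $\lambda_k=\lambda_k(B)\ge0$. The chain is unique for almost all $B$. The multiplicity $e(B)=\sum\lambda_k$ is linear in $B$, and for a module it is the length.

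Define the \emph{weight} of a maximal chain by
\begin{equation}\label{W}
W(\II)=\prod_{\alpha<\beta}\ \ \prod_{\text{steps of particle }\beta} g\,(g+1),
\end{equation}
where $g=i_\beta-i_\alpha$ is the gap just before the step.

\begin{lemma}\label{volume}
Up to a constant independent of $\II$, Lebesgue measure on the cone spanned by $\II$ is $W(\II)\,d\lambda_0\cdots d\lambda_D$. Consequently the chain of $\rB_r$ has distribution proportional to $W$, and its coefficients are independent of the chain and uniform on the simplex $\sum\lambda_k=1$.
\end{lemma}

\begin{proof}
Use as coordinates $e$ and the $D$ entries $b_{\alpha,j}$ with $\alpha\in[m]$ and $\alpha\le j<\alpha+N$. Suppose that at step $k$ particle $\alpha$ moves from $j$ to $j+1$. By \eqref{pure}, $b_{\alpha,j}$ vanishes on $I_0,\dots,I_{k-1}$, and on $I_k$ it equals $\prod_{\beta\ne\alpha}|j-i_\beta|$. So the Jacobian matrix is triangular, and its determinant is the product of these numbers.

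Now fix a pair $\alpha<\beta$. Each step of either particle contributes the value of their gap before the step. The gap ends where it began, so its steps $g\to g+1$ can be matched with its steps $g+1\to g$. This gives \eqref{W}.
\end{proof}

For later use we rewrite \eqref{pure} as $k_{p,q}(\pi_I)=\binom{r-n}{p}\,h(I)$, where
\begin{equation}\label{h}
h(I)=\prod_{\alpha<q}\Big(1-\frac{i_\alpha-\alpha}{p+q-\alpha}\Big)_{+}\ \prod_{\alpha\ge q}\Big(1-\frac{N+\alpha-i_\alpha}{N+\alpha-p-q}\Big)_{+}.
\end{equation}
Note also that the involution $(p,q)\mapsto(r-n-p,n+1-q)$ takes $\pi_I$ to $\pi_{r+1-I}$, and so preserves the distribution of $\rB_r$.

\section{Residues and Concentration}\label{S2}

Let $x,y$ be strictly increasing real $m$-tuples, and let $R=P_y/P_x$. Put
\[ A_\pm=\{\alpha:\pm(y_\alpha-x_\alpha)>0\},\qquad \ell_\pm=\sum_{\alpha\in A_\pm}|y_\alpha-x_\alpha|, \]
and define
\[ \Psi(x,y)=-\sum_{\alpha\in A_+}\frac{P_y(x_\alpha)}{P_x'(x_\alpha)},\qquad \Delta(x,y)=\Psi(x,y)-(\ell_+-\ell_-)_+ . \]
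The residues of $R$ add up to $\ell_--\ell_+$. Hence $\Delta(x,y)=0$ if $x$ and $y$ are comparable in the termwise order.

\begin{lemma}\label{residue}
Assume that $x$ and $y$ are incomparable. Let $\ell\le\ell'$ be the numbers $\ell_\pm$ in increasing order.

\textnormal{(i)} One has $\Delta(x,y)\ge \ell\cdot\exp\big(-\frac{\pi m}{2}\sqrt{\ell'/\ell}\,\big)$.

\textnormal{(ii)} If $\ell\neq\ell'$ and $\beta\in A_+\cup A_-$, then $\displaystyle\sum_{\alpha\in A_+}\Res_{t=x_\alpha}\frac{R(t)}{(t-x_\beta)^2}<0$.
\end{lemma}

\begin{proof}
The reflection $t\mapsto-t$ exchanges $A_+$ and $A_-$. By the residue theorem it preserves $\Delta$ and the sum in (ii). The case $\ell_+=\ell_-$ of (i) follows from the others by continuity. So we may assume that $\ell_+<\ell_-$, in which case $\Delta=\Psi$.

Let $\xi_\pm$ be the sum, over $\alpha\in A_\pm$, of the indicator functions of the closed intervals joining $x_\alpha$ and $y_\alpha$. Because $x$ and $y$ are increasing, the supports $S_\pm$ of $\xi_\pm$ are disjoint. Put $\xi=\xi_+-\xi_-$, and for complex $t\notin S_+\cup S_-$ set
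\[ F(t)=\int\frac{\xi(s)\,ds}{s-t},\qquad \kappa(t)=\int\frac{\xi(s)\,ds}{|s-t|^2}. \]
Then $R=e^F$ and $\im F=\kappa\cdot\im t$. The function $\kappa$ tends to $\pm\infty$ at $S_\pm$, and it is negative for large $|t|$. Therefore $\Omega=S_+\cup\{\kappa>0\}$ is a bounded open neighborhood of $S_+$ whose closure misses $S_-$. Its boundary is a compact part of the zero set of the harmonic function $\im F$. So it consists of finitely many analytic arcs, on which $F$ is real.

Orient $\partial\Omega$ with $\Omega$ on the left. Inside $\Omega$ the sign of $\im F$ is that of $\im t$. By the Cauchy--Riemann equations, $F$ increases along $\partial\Omega$ in the upper half plane and decreases along it in the lower half plane. Thus
\[ d\mu=\frac1{2\pi}\,\im t\cdot dF \]
is a positive measure on $\partial\Omega$. For $\varphi$ entire and $\zeta$ holomorphic near $\partial\Omega$, integration by parts gives
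\begin{equation}\label{parts}
-\frac1{2\pi i}\int_{\partial\Omega}\varphi(F)\,d\zeta=\frac1{2\pi i}\int_{\partial\Omega}\zeta\,\varphi'(F)\,dF.
\end{equation}
Take $\zeta=t$, and $\varphi(u)=u$, $u^2/2$, $e^u$ in turn. Evaluating the left side by Cauchy's theorem and taking real parts on the right, we find
\[ \int d\mu=\ell_+,\qquad \int F\,d\mu=\iint\frac{\xi_+(s)\,\xi_-(s')}{s-s'}\,ds\,ds',\qquad\int e^F d\mu=\Psi. \]
(For the second identity write $F=F_+-F_-$. Only the cross term contributes, since $F_+^2=O(t^{-2})$ is holomorphic outside $\Omega$ and $F_-^2$ is holomorphic inside.) The Hilbert transform has norm $\pi$ on $L^2$. So the double integral is at most
\[ \pi\|\xi_+\|_2\|\xi_-\|_2\le\pi\sqrt{|A_+|\ell_+\cdot|A_-|\ell_-}\le\tfrac{\pi m}2\sqrt{\ell_+\ell_-} \]
in absolute value. Jensen's inequality for $\mu/\ell_+$ now yields (i).

For (ii), take $\varphi(u)=e^u$ and $\zeta=-1/(t-x_\beta)$ in \eqref{parts}. As $\im\zeta=\im t/|t-x_\beta|^2$, the sum in question equals $-\int e^F|t-x_\beta|^{-2}d\mu<0$.
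\end{proof}

We now apply this to the random chain.

\begin{proposition}\label{conc}
Let $\cA,\cA'$ be collections of sets of rank $l$ such that $\|I-I'\|_1\ge4d>0$ for all $I\in\cA$ and $I'\in\cA'$. Then the chain of $\rB_r$ satisfies
\[ \PP(I_l\in\cA)\cdot\PP(I_l\in\cA')\le 4\exp\Big(-\frac{e^{-\pi m}\,d^2}{16\,D}\Big). \]
\end{proposition}

\begin{proof}
For $B\in\cC$ set $G(B)=\sum_k(k-l)_+\,\lambda_k(B)$. Let $J$ have rank $l$. By \eqref{partial} there is a \emph{linear} functional $\Psi_J$ on tables with $\Psi_J(\pi_I)=\Psi(J,I)$ for all $I$. Hence
\[ \Psi_J(B)=G(B)+\sum_k\lambda_k\,\Delta(J,I_k). \]
The last sum is nonnegative, and it vanishes if $J$ lies in a chain of $B$. Given $B,B'\in\cC$, take $J$ in a chain of $B+B'$. Then linearity gives
\begin{equation}\label{gain}
G(B+B')-G(B)-G(B')=\sum_k\lambda_k\Delta(J,I_k)+\sum_k\lambda'_k\Delta(J,I'_k).
\end{equation}

Let $U$ be the set of $B\in\cC$ with $I_l\in\cA$ and $\sum_{l\le k\le l+d/2}\lambda_k\ge d/4$, and define $U'$ similarly. We may assume that $\cA$ and $\cA'$ are nonempty. Then $l+2d\le D$, as one sees by taking the termwise maximum of $I\in\cA$ and $I'\in\cA'$.

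Let $B\in U$ and $B'\in U'$. By symmetry we may suppose that $\|J-I_l\|_1\ge 2d$, so the pair $(J,I_l)$ has $\ell_+=\ell_-\ge d$. Each step of the chain changes $\ell_\pm$ by at most one. For $l\le k\le l+d/2$ the pair $(J,I_k)$ therefore has $\ell\ge d/2$ and $\ell'\le3\ell$, and Lemma \ref{residue} gives $\Delta(J,I_k)\ge e^{-\pi m}d/2$. So \eqref{gain} is at least $e^{-\pi m}d^2/8$.

Consider the probability density $\omega$ on $\cC$ proportional to $\exp(-e(B)+G(B)/2D)$. We have just shown that
\[ \omega\Big(\frac{B+B'}2\Big)^2\ge\exp\Big(\frac{e^{-\pi m}d^2}{16D}\Big)\,\omega(B)\,\omega(B')\qquad(B\in U,\ B'\in U'). \]
The Pr\'ekopa--Leindler inequality \cite{Ga} states that if $\omega(\frac{B+B'}{2})^2\ge\omega_1(B)\omega_2(B')$ for all $B,B'$, with $\omega_1,\omega_2\ge0$, then $(\int\omega)^2\ge\int\omega_1\int\omega_2$. Hence
\[ \int_U\omega\cdot\int_{U'}\omega\le \exp(-e^{-\pi m}d^2/16D). \]
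By Lemma \ref{volume}, under $\omega$ the chain again has distribution proportional to $W$. The $\lambda_k$ are independent of it and of each other, and are exponential with means at least $1$. A sum of $M$ such variables exceeds $M/2$ with probability at least $\frac12$. Thus $\int_U\omega\ge\frac12\PP(I_l\in\cA)$, and likewise for $U'$.
\end{proof}

\section{The Limit Curve}\label{S3}

Let $\cX$ be the set of Lipschitz curves $x:[0,m]\to\RR^m$ from $(0,\dots,0)$ to $(1,\dots,1)$ with nondecreasing coordinates $x_1\le\dots\le x_m$. Let $\cX_1\subset\cX$ be defined by $\sum x_\alpha(s)=s$; it is compact in the uniform norm. A maximal chain gives a piecewise linear curve $x^\II\in\cX_1$, whose value at $k/N$ has coordinates $(i_\alpha-\alpha)/N$ with $I=I_k$. The goal of this section is the following.

\begin{proposition}\label{curve}
The problem \eqref{ODE} has a unique solution $x$. If $\II$ is the chain of $\rB_r$, then $\|x^\II-x\|_\infty\to0$ in probability.
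\end{proposition}

We start with a large deviation estimate in the manner of Mogulskii's theorem \cite[\S5.1]{DZ}. For $x\in\cX$ and $\delta\ge0$ put
\[ \Ent(x)=-\sum_\alpha\int_0^m\dot x_\alpha\log\dot x_\alpha\,ds,\qquad E_\delta(x)=2\sum_{\alpha<\beta}\int_0^m\log(x_\beta-x_\alpha+\delta)\,dx_\beta, \]
and $S=\Ent+E_0$. On $\cX_1$, the functional $\Ent$ is the infimum of its values on piecewise linear interpolants, and $E_0$ is the infimum of the continuous functionals $E_\delta$ with $\delta>0$. So $S$ is upper semicontinuous. It is finite on the curve that moves the particles one at a time. Hence it has a finite maximum on $\cX_1$.

\begin{lemma}\label{LD}
For the chain of $\rB_r$, the distance from $x^\II$ to the set of maximizers of $S$ tends to zero in probability.
\end{lemma}

\begin{proof}
Normalize the weights by $w(\II)=W(\II)/N^{m(m-1)N}$; this divides each factor $g$ or $g+1$ in \eqref{W} by $N$. Let $Z(x,\eps)$ be the sum of $w(\II)$ over the chains with $\|x^\II-x\|_\infty<\eps$. By compactness it suffices to prove, for $x\in\cX_1$, that
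\begin{align*}
\lim_{\eps\to0}\limsup_{N\to\infty}\tfrac1N\log Z(x,\eps)&\le S(x),\\
\liminf_{N\to\infty}\tfrac1N\log Z(x,\eps)&\ge S(x)\quad\text{for every }\eps>0.
\end{align*}

For the upper bound, fix $\delta>0$ and a partition of $[0,m]$, and let $\bar x$ be the corresponding interpolant of $x$. Bound the number of orderings of the steps in each interval by a multinomial coefficient. This shows that at most $\exp N(\Ent(\bar x)+o(1))$ chains contribute, where $o(1)\to0$ as $N\to\infty$ and then $\eps\to0$. For $N\ge m/\delta$, each has $\frac1N\log w(\II)\le E_\delta(x^\II)=E_\delta(x)+o(1)$. Now take the infimum over $\delta$ and the partition.

For the lower bound, assume that $S(x)$ is finite. Fix a small $\eta>0$, and put $\theta=1-(m+1)\eta$ and $z_\alpha=\alpha\eta+\theta x_\alpha$. Choose a partition $s_0<\dots<s_M$ of $[0,m]$ with mesh less than $\eta/2$. Consider the motions consisting of three phases, where positions are measured by $i_\alpha-\alpha$.
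\begin{enumerate}
\item Particles $m,m-1,\dots,1$ move in turn to $\lfloor Nz_\alpha(0)\rfloor$.
\item The particles pass through the points $\lfloor Nz(s_1)\rfloor,\dots,\lfloor Nz(s_M)\rfloor$, the steps between consecutive points being taken in any order.
\item Particles $m,m-1,\dots,1$ move in turn to their final positions.
\end{enumerate}
The gaps of $z$ are at least $\eta$. So for large $N$ these motions are all maximal chains, and their curves lie within $O(\eta)$ of $x$. By Stirling's formula and concavity, their number is at least $\exp N(\theta\Ent(x)-o(1))$.

In phases (1) and (3), each gap in \eqref{W} exceeds the number of steps already made by the moving particle in that phase. These phases therefore contribute at least $-O(\eta\log\frac1\eta)$ to $\frac1N\log w$. As $N\to\infty$ and the mesh tends to zero, the contribution of phase (2) tends to
\[ 2\theta\sum_{\alpha<\beta}\int\log(z_\beta-z_\alpha)\,dx_\beta\ \ge\ \theta E_0(x)-O(\eta). \]
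It remains to let $\eta\to0$.
\end{proof}

\begin{lemma}\label{regular}
Every maximizer $x$ of $S$ on $\cX_1$ is a solution of \eqref{ODE}.
\end{lemma}

\begin{proof}
Any curve in $\cX$ has the form $\tilde x\circ\sigma$, where $\tilde x\in\cX_1$ and $\sigma$ is the sum of its coordinates. We have $S(\tilde x\circ\sigma)=S(\tilde x)-\int\dot\sigma\log\dot\sigma\le S(\tilde x)$. So $x$ maximizes $S$ on all of $\cX$. Write $v=\dot x$, and for $0\le a\le m$ put
\[ V_a=v_1+\dots+v_a,\qquad Q_a=2\sum_{\alpha\le a<\beta}\frac{v_\alpha v_\beta}{x_\beta-x_\alpha}. \]
Since $E_0(x)$ is finite, $v_\beta=0$ almost everywhere on $\{x_\alpha=x_\beta\}$; we read the corresponding term as zero.

Let $\varphi\ge0$ be a test function on $(0,m)$. Delay the particles $\alpha\le a$ by replacing $x_\alpha(s)$ with $x_\alpha(s-\eps\varphi(s))$. For small $\eps>0$ the curve stays in $\cX$, and $\Ent$ changes by $\eps\int V_a\dot\varphi+o(\eps)$. The terms of $E_0$ with $\alpha\le a<\beta$ increase, and the others are unchanged. By Fatou's lemma and maximality,
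\[ \int V_a\dot\varphi+\int Q_a\varphi\le0. \]
If $\varphi$ is supported in $\{x_a<x_{a+1}\}$, then $\eps$ may have either sign and equality holds. Thus, as distributions on $(0,m)$,
\begin{equation}\label{EL}
\dot V_a\ge Q_a,\qquad\text{with equality where }x_a<x_{a+1}.
\end{equation}
In particular $V_a$ is nondecreasing, $Q_a$ is integrable, and $x_\alpha$ has one-sided derivatives $v_\alpha^\pm$ everywhere.

We claim that there are no collisions on $(0,m)$. Otherwise choose $s_0\in(0,m)$ and a block of indices $a+1,\dots,b$ with $x_{a+1}(s_0)=x_b(s_0)$, where $b-a\ge2$ is as large as possible. Near $s_0$ the block is separated from the other particles. By \eqref{EL}, $V_a$ and $V_b$ are Lipschitz there, and $U=V_b-V_a$ satisfies $|\dot U|=|Q_b-Q_a|=O(U)$.

Suppose that $U(s_0)>0$. The ordering of the particles forces $v^-_{a+1}\ge\dots\ge v_b^-$ and $v^+_{a+1}\le\dots\le v^+_b$ at $s_0$. So $v_{a+1}^->0$. As $V_{a+1}$ is nondecreasing and $V_a$ is continuous,
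\[ v^+_{a+2}\ge v^+_{a+1}\ge v^-_{a+1}>0. \]
But then $Q_{a+1}(s)\ge c/(s-s_0)$ to the right of $s_0$, contradicting integrability.

Hence $U(s_0)=0$, and by Gronwall's inequality the block is at rest near $s_0$. The same holds at every point of the set $\{x_{a+1}=x_b\}\cap(0,m)$. This set is thus open and closed, and the block is at rest on all of $(0,m)$. That contradicts the boundary conditions, and proves the claim.

Now \eqref{EL} gives $\dot v_\alpha=Q_\alpha-Q_{\alpha-1}$, which is the equation in \eqref{ODE}. So $x$ is smooth on $(0,m)$. Finally, $v_\alpha$ satisfies a homogeneous linear equation and is not identically zero, so it is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
By Lemmas \ref{LD} and \ref{regular}, only uniqueness remains to be proved. Let $x$ be a solution, with $v=\dot x$. Summing the equations gives $\sum x_\alpha(s)=s$. Define positive functions $\phi_\alpha$ on $(0,1)$ by
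\[ \phi_\alpha(x_\alpha(s))=\frac{v_\alpha(s)}{|P'_{x(s)}(x_\alpha(s))|}. \]
Fix $0<y_1<\dots<y_m<1$, and consider $\psi(s)=\Psi(x(s),y)$. This function is continuous, and is smooth except at the times $s_\alpha$ at which $x_\alpha=y_\alpha$. Its slope is $-1$ near $s=0$ and $0$ near $s=m$. At $s_\alpha$ the $\alpha$-th term is dropped from $\Psi$, and this increases the slope by $\phi_\alpha(y_\alpha)|P_y'(y_\alpha)|$.

For $R=P_y/P_{x(s)}$ we have $\partial_sR=R\sum_\beta v_\beta/(t-x_\beta)$. On differentiating again, the simple poles in the second factor cancel precisely because of \eqref{ODE}, leaving
\[ \partial_s^2R=2R\sum_\beta\frac{v_\beta^2}{(t-x_\beta)^2}. \]
Away from the $s_\alpha$, the function $-\psi$ is a contour integral of $R$ around the points $x_\alpha$ with $\alpha\in A_+$. So Lemma \ref{residue}(ii) shows that $\ddot\psi>0$ at all but finitely many of the times when $x(s)$ and $y$ are incomparable. When they are comparable, $\psi$ is linear. Therefore
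\[ \sum_\alpha\phi_\alpha(y_\alpha)\,|P'_y(y_\alpha)|\le1, \]
with equality only if all the $s_\alpha$ coincide, that is, only if $y$ lies on the curve $x$.

Let $\tilde x$ be a second solution. Taking $y=\tilde x(s)$ and integrating over $s$ gives
\[ \sum_\alpha\int_0^1\frac{\phi_\alpha(t)}{\tilde\phi_\alpha(t)}\,dt\le m. \]
The same holds with $x$ and $\tilde x$ exchanged. Since $u+u^{-1}\ge2$, both inequalities are equalities. Hence $\tilde x(s)$ lies on the curve $x$ for almost all $s$, and so $\tilde x=x$.
\end{proof}

From now on $x$ denotes the solution. By uniqueness, $x_\alpha(s)=1-x_{n-\alpha}(m-s)$. We also need its behavior at the ends. Put
\[ \nu_a=3^{m-a},\qquad\text{so that}\qquad \nu_a=1+2\sum_{\beta>a}\nu_\beta. \]

\begin{lemma}\label{ends}
There are constants $c_a>0$ such that $x_a(s)\sim c_as^{\nu_a}$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $L_a=\log\big(V_a/\prod_{\beta>a}x_\beta^2\big)$. From $\dot V_a=Q_a$ we get
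\[ \dot L_a=\sum_{\alpha\le a<\beta}\frac{v_\alpha}{V_a}\cdot\frac{2v_\beta\,x_\alpha}{x_\beta(x_\beta-x_\alpha)}\ \ge 0. \]
So $V_a=O(\prod_{\beta>a}x_\beta^2)$ as $s\to0$. By descending induction, $V_a=O(s^{\nu_a-1})$ and $x_1+\dots+x_a=O(s^{\nu_a})$ for all $a$.

Now assume that the lemma holds for all $\beta>a$. Then $\dot L_a$ is bounded near $0$, so $L_a$ has a finite limit there. Thus $x_1+\dots+x_a\sim c_as^{\nu_a}$ with $c_a>0$, and the first $a-1$ terms are $O(s^{3\nu_a})$.
\end{proof}

\begin{example}\label{three}
For $n=2$ one has $x_1(s)=s$, so $f_1=(1-t)/2$ and $f_2=t/2$. For $n=3$ the solution is
\[ x_1(s)=\frac s2-\frac1\pi\sin\frac{\pi s}2,\qquad x_2(s)=\frac s2+\frac1\pi\sin\frac{\pi s}2. \]
In particular $f_1(0)=\frac12\int_0^2x_1x_2\,ds=\frac13-\frac1{2\pi^2}$. In this case the gap $i_2-i_1$ traces out a Dyck path. By \cite{Fl}, the sums $\sum_\II W(\II)$ are the tangent numbers $2,16,272,\dots$.
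\end{example}

\section{Betti Asymptotics}\label{S4}

It is helpful to run the chain in continuous time. Choose $D$ independent uniform points in $[0,m]$, independently of the chain of $\rB_r$. Let $I(s)=I_k$, where $k$ is the number of these points in $[0,s]$. By Lemma \ref{volume} we may take $\rB_r=\frac1m\int_0^m\pi_{I(s)}\,ds$. Then
\begin{equation}\label{integral}
k_{p,q}(\rB_r)=\binom{r-n}p\cdot\frac1m\int_0^mh(I(s))\,ds.
\end{equation}
Proposition \ref{curve} and the Glivenko--Cantelli theorem give
\begin{equation}\label{bulk}
\sup_s\,\big|\,i_\alpha(s)/N-x_\alpha(s)\big|\to0\quad\text{in probability.}
\end{equation}

This suffices when $p/r$ stays away from $0$ and $1$. For the other columns we must follow each particle from its first step. Let $Y_a(s)=\sum_{\alpha\le a}(i_\alpha(s)-\alpha)$ be the number of steps taken by the lowest $a$ particles up to time $s$.

\begin{proposition}\label{edge}
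Fix $a\in[m]$, and write $\nu=\nu_a$.

\textnormal{(i)} The quantity $\sup_{0<s\le m}Y_a(s)/(Ns^{\nu})$ is bounded in probability.

\textnormal{(ii)} If $Ns_N^{\nu}\to\infty$, then $\sup_{s\ge s_N}\big|\,i_a(s)/(Nx_a(s))-1\big|\to0$ in probability.

\textnormal{(iii)} Let $\tau_1<\tau_2<\cdots$ be the times of the steps of particle $a$. For fixed $k$, the vector $(c_aN\tau_1^\nu,\dots,c_aN\tau_k^\nu)$ converges in distribution to $(\Gamma_1,\dots,\Gamma_k)$.
\end{proposition}

The proof is by comparison with independent samples. We use two standard facts about the order statistics $u_1<\dots<u_M$ of an independent sample with a density and with distribution function $G$. Let $Y(s)$ be the number of $u_k\le s$.

\begin{itemize}
\item[(F1)] Condition the sample on an event $\{u_k\ge t_k\text{ for all }k\}$. Multiplying the resulting density by a nondecreasing (respectively nonincreasing) function and renormalizing makes it stochastically larger (respectively smaller). This is the FKG inequality for a product density on a sublattice \cite{KR}.
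\item[(F2)] The process $Y/(MG)$ is a reverse martingale of mean one \cite{SW}. Hence, by Doob's inequalities,
\[ \PP\Big(\sup_s\frac{Y}{MG}\ge L\Big)\le\frac1L,\qquad \PP\Big(\sup_{s\ge s'}\Big|\frac Y{MG}-1\Big|>\eps\Big)\le\frac1{\eps^2MG(s')}. \]
\end{itemize}

\begin{proof}[Proof of Proposition \ref{edge}]
Condition on the trajectories of the particles $\beta>a$, and on the order in which the lowest $a$ particles take their steps. The times $u_1<\dots<u_{aN}$ of these steps then have density proportional to $W$ on the configurations without collisions. Write this density as
\[ \Phi(u)\prod_k\rho(u_k),\qquad\text{where}\quad\rho(s)=\prod_{\beta>a}i_\beta(s)\,(i_\beta(s)-1). \]
Increasing the $u_k$ cannot create a collision. Moreover $\Phi$ changes only when some $u_k$ crosses the time of a step of a particle $\beta>a$. Suppose that the step at $u_k$ starts from position $i$, and that the step of $\beta$ starts from position $j$. Moving $u_k$ forward across the latter multiplies $W$ by $\frac{j-i+1}{j-i-1}$, and multiplies $\rho(u_k)$ by $\frac{j+1}{j-1}$. So, where it is nonzero, $\Phi$ is multiplied by
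\begin{equation}\label{jump}
1+\frac{2i}{(j-i-1)(j+1)}.
\end{equation}
In particular $\Phi$ is nondecreasing.

(i) Let $G$ be the distribution function of the density proportional to $\rho$ on $[0,m]$. By (F1) and (F2), $\sup_s Y_a/(NG)$ is bounded in probability. This settles the case $a=m$, and we proceed by descending induction.

Put $s'=N^{-1/\nu_{a+1}}$, and write $O_\PP$ for bounds in probability. By induction, $i_\beta(s)=O_\PP(Ns^{\nu_\beta})$ uniformly on $[s',m]$ for $\beta>a$. By \eqref{bulk}, $\int_0^m\rho\ge cN^{2(m-a)}$ with probability tending to one. Hence
\[ G(s)\le s\rho(s)\Big/\!\int_0^m\!\rho=O_\PP(s^\nu) \]
uniformly on $[s',m]$, which gives the required bound there. At $s'$ this bound reads $Y_a(s')=O_\PP(N^{-2})$. So with probability tending to one, $Y_a$ vanishes on $[0,s']$.

(ii), (iii) We again use descending induction. Fix a large $K$ and a small $\delta>0$, and put $s_0=(KN)^{-1/\nu}$. Below, $o(1)$ denotes a quantity that tends to zero as $N\to\infty$ and then $\delta\to0$, with $K$ fixed. Condition further on $M=Y_a(\delta)$ and on the $u_k$ with $k>M$. By \eqref{bulk}, Lemma \ref{ends} and the inductive hypothesis, the conditioning data satisfy the following with probability tending to one:
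\[ M=(1+o(1))\,c_aN\delta^\nu,\qquad i_\beta(s)=(1+o(1))\,c_\beta Ns^{\nu_\beta}\quad(\beta>a). \]
When $a<m$, the second estimate holds uniformly on $[N^{-1/(2\nu_{a+1})},\delta]$. The left end of this interval is $o(s_0)$, and $\rho$ is nondecreasing. So the distribution function $G$ of the density proportional to $\rho$ on $[0,\delta]$ satisfies
\begin{equation}\label{MG}
MG(s)=(1+o(1))\,c_aNs^\nu\qquad\text{uniformly on }[s_0,\delta].
\end{equation}

Consider the event
\[ \cG=\{Y_a(s)\le KNs^\nu\text{ for }s\le\delta\}=\{u_k\ge(k/KN)^{1/\nu}\text{ for }k\le M\}. \]
On $\cG$ none of the lowest $a$ particles moves before $s_0$. At a time $s\in[s_0,\delta]$ their positions satisfy $i\le(m+1)KNs^\nu$. A particle $\beta>a$ is then at a position $j$ of order $Ns^{\nu_\beta}$. Since $\nu\ge3\nu_\beta$,
\[ i/j=O\big(K(j/N)^2\big)=o(1). \]
Thus there are no collisions on $\cG$, and the logarithm of \eqref{jump} is at most $CKj/N^2$, with $C$ depending only on $n$. Put
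\[ \chi(s)=CK\sum_{\beta>a}\big(i_\beta(s)/N\big)^2. \]
Then $\chi=o(1)$ on $[0,\delta]$, and $\Phi(u)\prod_{k\le M} e^{-\chi(u_k)}$ is nonincreasing on $\cG$.

By (F1), the law of $(u_1,\dots,u_M)$ given $\cG$ lies stochastically between the laws of two independent samples on $[0,\delta]$, each conditioned on $\cG$. Their densities are proportional to $\rho$ and $\rho e^\chi$, and both satisfy \eqref{MG}. By (F2), each sample lies in $\cG$ with probability at least $1-2c_a/K$. Indeed, $Y<(K/2c_a)MG$ implies that $Y(s)<KNs^\nu$ on $[s_0,\delta]$, and hence also that $Y(s_0)=0$. By (i), the actual configuration lies in $\cG$ with probability close to one when $K$ is large.

Consequently the probability of any monotone event is squeezed between its probabilities for the two unconditioned samples, up to an error that vanishes as $K\to\infty$. We apply this to two kinds of events.
\begin{itemize}
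\item The events that $Y_a(s)/(c_aNs^\nu)$ exceeds $1+\eps$, or falls below $1-\eps$, somewhere on $[s_N,\delta]$. For the samples these have probability tending to zero, by \eqref{MG} and (F2).
\item The events $\{c_aNu_l^\nu\ge t_l\text{ for }l\le k\}$. For the samples their probabilities tend to $\PP(\Gamma_l\ge t_l\text{ for }l\le k)$, by \eqref{MG} and the Poisson limit theorem.
\end{itemize}
Letting $N\to\infty$, $\delta\to0$ and $K\to\infty$ in this order gives the desired estimates for $Y_a$. By (i) we have $Y_{a-1}(s)=O_\PP(Ns^{3\nu})$, so $Y_a$ may be replaced by $i_a-a$. On $[\delta,m]$, statement (ii) follows from \eqref{bulk}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
The first assertion of Theorem \ref{B} is part of Proposition \ref{curve}. Define $f_q$ by \eqref{fq}. It is continuous on $(0,1)$ and satisfies $f_q(t)=f_{n+1-q}(1-t)$. For each $t\in(0,1)$ there is an interval of times $s$ with $x_\alpha<t$ for $\alpha<q$ and $x_\alpha>t$ for $\alpha\ge q$, so $f_q(t)>0$. Also $f_1$ is continuous at $0$, with $f_1(0)=\frac1m\int\prod_\alpha x_\alpha>0$.

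Put $t=p_r/(r-n)$. By passing to subsequences and using the symmetry, we may assume that $t\to t_0<1$. If $t_0>0$ or $q=1$, then \eqref{h} and \eqref{bulk} show that $h(I(s))$ converges uniformly, in probability, to the integrand of $f_q(t_0)$. So (i) follows from \eqref{integral}.

Suppose next that $q>1$, $t\to0$ and $p_r\to\infty$. Write
\[ \nu=\nu_{q-1}=3^{n-q},\qquad c=c_{q-1},\qquad c^*=\frac1m\prod_{\alpha\ge q}c_\alpha. \]
Note that $1+\sum_{\alpha\ge q}\nu_\alpha=(\nu+1)/2=\gamma\nu$. Substitute $s=t^{1/\nu}u$. By Proposition \ref{edge} and Lemma \ref{ends}, the factors of $h(I(s))$ behave as follows in probability, locally uniformly in $u>0$:
\begin{itemize}
\item those with $\alpha<q-1$ tend to $1$;
\item the one with $\alpha=q-1$ tends to $(1-cu^\nu)_+$;
\item those with $\alpha\ge q$ are asymptotic to $c_\alpha s^{\nu_\alpha}$.
\end{itemize}
Each factor is monotone in $u$. So, with probability tending to one, the rescaled integrand is uniformly bounded and vanishes for $u\ge 2c^{-1/\nu}$. We may therefore pass to the limit under the integral. The same analysis applies to the integrand of $f_q(t)$. Hence $k_{p_r,q}(\rB_r)/\binom{r-n}{p_r}$ and $f_q(t)$ are both asymptotic to
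\[ c^*\,t^\gamma\int_0^\infty(1-cu^\nu)_+\,u^{\gamma\nu-1}du=\frac{A\,t^\gamma}{1+\gamma},\qquad A=\frac{c^*}{\gamma\nu\,c^\gamma}. \]
This proves (i), the asymptotic formula for $f_q$, and the continuity of $f_q$ at the endpoints.

Finally let $p$ be fixed, and substitute $s=N^{-1/\nu}u$. The factors with $\alpha\ne q-1$ behave as before. The remaining factor equals
\[ \frac1{p+1}\sum_{k=1}^{p+1}\mathbf 1_{s<\tau_k}, \]
where the $\tau_k$ are the times of the steps of particle $q-1$. Hence $k_{p,q}(\rB_r)/\binom{r-n}p$ is asymptotic in probability to
\[ \frac{c^*}{p+1}\sum_{k=1}^{p+1}\frac{\tau_k^{\gamma\nu}}{\gamma\nu}=\frac{A\,N^{-\gamma}}{p+1}\sum_{k=1}^{p+1}\big(cN\tau_k^\nu\big)^\gamma. \]
Statement (ii) now follows from Proposition \ref{edge}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Write $\|X\|=\sup_{k\ge1}k^{-1/2}(\EE|X|^k)^{1/k}$ for the subgaussian norm, and put $h_k=h(I_k)$. In the given range of $p$, the function $h$ is $O(1/r)$-Lipschitz for the $\ell^1$ distance. Apply Proposition \ref{conc} to the set where $h$ is at most the median of $h_k$ and the set where it exceeds the median by $\eps$, and similarly for the lower tail. This gives $\|h_k-\EE h_k\|=O(r^{-1/2})$, uniformly in $k$. By the triangle inequality the same bound holds for the average $\bar h$ of the $h_k$.

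The sums $U_k=\lambda_0+\dots+\lambda_{k-1}$ are uniform order statistics, and $\|U_k-\frac k{D+1}\|=O(r^{-1/2})$ by Hoeffding's inequality. Summation by parts gives
\[ \sum_k\lambda_kh_k-\bar h=\sum_{k=1}^D\Big(\frac k{D+1}-U_k\Big)(h_k-h_{k-1}), \]
and this also has norm $O(r^{-1/2})$. So $\sum\lambda_kh_k=k_{p,q}(\rB_r)/\binom{r-n}p$ differs from its mean by a variable of norm $O(r^{-1/2})$. As $0\le h\le1$, Theorem \ref{A} shows that the mean is $f_q(p/r)+o(1)$, which is bounded below. The tail estimate follows.

Given the chain, the variance of $\sum\lambda_kh_k$ is
\[ \frac1{D+2}\cdot\frac1{D+1}\sum_k(h_k-\bar h)^2. \]
By Proposition \ref{curve}, if $p/r\to t$ then the second factor converges in probability to the variance of the integrand of $f_q(t)$, viewed as a function of a uniform $s\in[0,m]$. That integrand is continuous and not identically zero, and it vanishes at $s=0$ or at $s=m$. So its variance is positive. Compactness of $[c,1-c]$ gives the lower bound.
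\end{proof}

\begin{proof}[Proof of Corollary \ref{D}\textnormal{(i)}]
By Theorems \ref{A} and \ref{C} and the Borel--Cantelli lemma, $k_{p_r,q}(\rB_r)/\binom{r-n}{p_r}\to f_q(1/2)$ almost surely. By Stirling's formula, $\binom{r-n}{p_r}\sim2^{r-n}\sqrt{2/\pi r}\cdot e^{-a^2/2}$.
\end{proof}

\section{Complements and Open Questions}\label{S5}

\subsection{Betti tables of modules}
We prove Corollary \ref{D}(ii), using an argument on semigroups due to Khovanskii \cite{Kh}. Fix $r$. The Betti tables of modules form a semigroup $\Sigma\subset\cC$ under direct sum, and $\Sigma$ contains a positive multiple $T_I$ of each $\pi_I$. Let $\Lambda$ be the lattice generated by $\Sigma$.

Every point of $\Lambda\cap\cC$ is a nonnegative integer combination of the $T_I$ plus one of finitely many remainders in $\Lambda$. Each remainder is a difference of two elements of $\Sigma$. So there is a table $B_0\in\Sigma$ with
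\[ B_0+(\Lambda\cap\cC)\ \subseteq\ \Sigma\ \subseteq\ \Lambda\cap\cC. \]
As $\ell\to\infty$, the proportion of points of $\Lambda$ in the pyramid $\cC\cap\{e\le\ell\}$ that belong to $\Sigma$ therefore tends to one. Lattice points equidistribute in large dilates of a polytope. Hence, if $B$ is chosen uniformly among the nonzero elements of $\Sigma$ with $e(B)\le\ell$, then $B/e(B)$ converges in distribution to $\rB_r$. It remains to apply Theorem \ref{A}(i). \qed

\subsection{Independent coefficients}
We prove Proposition \ref{E}. Put $p'=r-n-p$, and let $H_p(M)$ be the $p$-th elementary symmetric function of $1,\frac12,\dots,\frac1M$. By \eqref{pure}, the nonzero numbers $k_{p,q}(\pi_I)/(r-n)!$ are exactly the products of a term of $H_p(p+q-1)$ with a term of $H_{p'}(p'+n-q)$. As in the proof of \cite[Theorem 1.4]{EEL}, this gives
\[ \EE\,k_{p,q}(\rB_r^{\rm ind})=\tfrac12\,(r-n)!\;H_p(p+q-1)\;H_{p'}(p'+n-q). \]
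The ratio of the entry to its mean has the form $2\sum w_I\rX_I$, with $w_I\ge0$ and $\sum w_I=1$. Its variance is $\frac13\sum w_I^2\le\frac13\max w_I$.

The largest term of $H_p(p+q-1)$ is $1/p!$. Counting also the terms obtained from it by changing one index, we find
\[ p!\,H_p(p+q-1)\ \ge\ 1+\sum_{k=1}^{q-1}\frac{p(p+1)}{2(p+k)}\ \ge\ 1+\frac p2\log q. \]
So the variance is at most
\[ \tfrac13\big(1+\tfrac p2\log q\big)^{-1}\big(1+\tfrac{p'}2\log(n+1-q)\big)^{-1}, \]
which tends to zero if $p(q-1)+p'(n-q)\to\infty$.

Conversely, suppose that $p(q-1)+p'(n-q)$ is bounded along a subsequence. Then so is the number $\binom{p+q-1}p\binom{p'+n-q}{p'}$ of nonzero $w_I$, and the variance is bounded below. Since the ratio lies in $[0,2]$, it cannot tend to $1$ in probability.

Finally, fix $n$. The quantity $p!\,H_p(p+q-1)$ equals $1$ if $q=1$. For $q>1$ it is the $(q-1)$-st elementary symmetric function of $1,\dots,p+q-1$, divided by $(p+1)\cdots(p+q-1)$. This is asymptotic to $(p/2)^{q-1}/(q-1)!$ as $p\to\infty$. The other factor is treated in the same way, and \eqref{EEL} follows in the range of Theorem \ref{A}(i). \qed

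\subsection{Open Questions}
Our results on the uniform model keep the number of rows fixed, and we have a closed formula for the limit curve only when $n\le3$.

\begin{problem}
Do the rows of $\rB_r$ remain normally distributed when $n$ grows with $r$, provided that $r-n\to\infty$?
\end{problem}

Theorem \ref{C} gives the order of the fluctuations, but not their distribution.

\begin{problem}
In the range of Theorem \ref{C}, does $\sqrt r\,(Z-1)$ converge to a Gaussian process in the variable $p/r$?
\end{problem}

\end{document}
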